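\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\rems}{\noindent{\bf Remarks}. }
\newcommand{\done}{\hfill$\square$\bigskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\bg}{\bar g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\cO(1)}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
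\newcommand{\bbT}{\mathbb{T}}

\begin{document}

\title{A short proof of structural stability\\ for the RG flow in the Gross-Neveu model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimock and Yuan proved that the renormalization group (RG) flow of the weakly coupled massless
Gross-Neveu model on a two dimensional torus follows its quadratic approximation, uniformly in the
ultraviolet cutoff. We give a short self-contained proof, including the construction of the RG map
and the ultraviolet stability bound. The fluctuation integral is controlled by iterating a Gaussian
shift, with no cluster or tree expansion. The boundary value problem for the flow is solved with one
invariant cone. No pseudoscalar or vector couplings are generated.
\end{abstract}

\section{Introduction}

The renormalization group turns a field theory into a dynamical system whose points are effective
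actions. A few coordinates of this system are coupling constants, and the rest form an infinite
dimensional remainder. For an asymptotically free model, second order perturbation theory gives
\be
g_{k+1}=g_k+\beta_kg_k^2 \qquad\qquad \beta_k>0 .
\ee
The fixed point at the origin is not hyperbolic, so it is not automatic that the exact flow follows
this recursion for arbitrarily many steps. When it does, the flow is called structurally stable.

Dimock and Yuan \cite{DY} proved structural stability for the massless Gross-Neveu model with
$n\ge2$ Dirac fields on a torus. Their proof has two halves. First they construct one RG step using
polymer activities and a cluster expansion, keeping track of three quartic couplings. Then they
solve the flow equations with mixed boundary conditions by the method of Bauerschmidt, Brydges, and
Slade \cite{BBS}. This method deforms the quadratic flow into the exact one along a differential
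equation in a space of sequences.

Here we prove both halves by a shorter route, for the same model, cutoffs and boundary conditions.
The single step is Theorem \ref{step}, structural stability is Theorem \ref{flow}, and the bound on
the partition function is Theorem \ref{stability}. There are three main changes.
\begin{enumerate}
\item The cluster expansion is replaced by a geometric series. An interacting expectation is
unchanged by a certain substitution in the observable, and this substitution halves the norm of
everything that depends on the fluctuation field (Lemma \ref{fluct}).
\item We use Majorana fields, in which a finite symmetry group leaves only one quartic coupling
(Lemma \ref{local}). The second order terms are bounded by the same contraction as the remainder,
so no singular diagram has to be estimated.
\item The differences of two orbits stay in a cone (Lemma \ref{cone}). Comparison with the zero
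orbit gives the bounds. Comparison of two arbitrary orbits shows that $g_N$ is a strictly increasing
function of $g_0$, which gives existence and uniqueness.
\end{enumerate}
The outside tools are Gram's inequality, Poisson summation and Cauchy's estimates. No result of
\cite{DY} is used to prove the three theorems. Since our coordinates on the space of actions differ
slightly from theirs, we also check in section \ref{original} that the cone argument solves their
flow equations exactly as they state them.

We now describe earlier work and what is taken from it. The model was introduced in
\cite{MW,GN}. Its massive version was constructed by Gaw\c{e}dzki and Kupiainen \cite{GK} and by
Feldman, Magnen, Rivasseau, and S\'en\'eor \cite{FMRS}. Later constructions are due to Disertori and
Rivasseau \cite{DR}, by a tree expansion, and to Duch \cite{Duch}, by a fixed point argument in a
noncommutative probability space. Correlation functions for the present model are bounded in
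\cite{Dim}.

Bounds like Lemma \ref{fluct} have several known proofs, for example \cite{Les,SW,KMS,OS}. The
closest to ours is that of Feldman, Kn\"orrer, and Trubowitz \cite{FKT1,FKT2}. The idea of iterating
an integration by parts operator and then integrating over the coupling is theirs. We write the
operator as a Cameron-Martin shift, after which its norm can be read off. Tree weights and Taylor
remainders carried by differentiated fields are standard, see \cite{GMR}. The Majorana form of the
model goes back to \cite{DHN}, and the uniqueness of its quartic coupling is well known in physics.
The extra couplings were excluded perturbatively in \cite{GK}, but not in \cite{DY}. The form of the
effective action follows \cite{DY}. Tuning an initial parameter by continuity goes back to Bleher
and Sinai \cite{BS}, and invariant cones are a standard tool of hyperbolic dynamics.

Like \cite{DY}, we obtain bounds uniform in the cutoff and do not take the continuum limit. Our
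treatment of the fluctuation integral is specific to fermions, whereas the method of \cite{DY} was
chosen with bosons also in mind.

\section{Preliminaries}

\subsection{Notation}

Fix integers $n\ge2$ and $L\ge16$, and let $\bbT_j=\bbR^2/L^j\bbZ^2$. The model lives on $\bbT_M$,
$M\ge0$, with a momentum cutoff at $L^N$. After rescaling to $\bbT_{N+M}$ the partition function is
\be
\sZ=\int e^{S_0}d\mu_{G_0}\qquad\qquad S_0=\vep_0|\bbT_{N+M}|-z_0K+g_0V ,
\ee
where $K=\int\bpsi\slashed{\pa}\psi$ and $V=\int(\bpsi\psi)^2$. On a torus $\bbT$ of side $\ell$, the
covariance with radial \emph{profile} $f$ is
\be
{\sum_p}'e^{ip(x-y)}\frac{-i\slashed{p}}{p^2}f(p),\qquad\qquad
{\sum_p}'=\ell^{-2}\sum_{p\in(2\pi/\ell)\bbZ^2,\ p\ne0}.
\ee
On $\bbT_{N+M-k}$ we use three covariances $G_k,C_k,w_k$. Their profiles are respectively
\be
e^{-p^2},\qquad e^{-p^2}-e^{-L^2p^2},\qquad f_k(p)=e^{-p^2/L^{2k}}-e^{-p^2}.
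\ee
Scaling is defined by $(\cL F)(\psi)=F(\psi_L)$ with $\psi_L(x)=L^{-1/2}\psi(x/L)$. It takes
functionals on $\bbT_j$ to functionals on $\bbT_{j-1}$. It fixes $V$ and $K$, and it turns
$G_k-C_k$ into $G_{k+1}$ and $w_k+C_k$ into $w_{k+1}$.

Take $\gamma_0,\gamma_1$ to be the Pauli matrices $\sigma_1,\sigma_2$, and let
$D_\pm=\pa_0\pm i\pa_1$. Introduce fields $\chi_\pm^j$, $1\le j\le2n$, by setting for $j\le n$
\be
\begin{aligned}
\psi^j_1&=2^{-1/2}(\chi_+^j+i\chi_+^{n+j})&\qquad
\bpsi^j_2&=2^{-1/2}(\chi_+^j-i\chi_+^{n+j})\\
\psi^j_2&=2^{-1/2}\,i(\chi_-^j+i\chi_-^{n+j})&
\bpsi^j_1&=-2^{-1/2}\,i(\chi_-^j-i\chi_-^{n+j}).
\end{aligned}
\ee
Then $\bpsi\psi=i\sum_j\chi_+^j\chi_-^j$ and
\be
K=\frac12\sum_{j,\pm}\int\chi_\pm^jD_\pm\chi_\pm^j\qquad\qquad
V=2\sum_{j<l}\int\chi_+^j\chi_+^l\chi_-^j\chi_-^l .
\ee
A covariance $C$ with profile $f$ becomes diagonal in the index $a=(\pm,j)$, with entries
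\be
C^\pm(x-y)={\sum_p}'e^{ip(x-y)}\frac{f(p)}{i(p_0\pm ip_1)} .
\ee
These functions are odd, so $C^\pm(0)=0$. They are complex conjugates of each other.

The symbol $\one$ denotes a constant depending only on $n$. The letter $c$ denotes a constant which
may also depend on $L$ and on the parameter $h$ below. No constant depends on $k$, $N$ or $M$.

\subsection{The Grassmann algebra}

A test function is a smooth function $\phi=(\phi_a)$ on $\bbT$. For $y\in\bbR^2$ and $u=(a,\alpha)$,
with $\alpha$ a multi-index of order at most two, $\chi_u(y)$ is the functional
$\phi\mapsto\pa^\alpha\phi_a(y)$. A \emph{monomial} of degree $m$,
\be
\fm=\chi_{u_1}(y_1)\cdots\chi_{u_m}(y_m),
\ee
is the alternating form $(\phi_1,\dots,\phi_m)\mapsto\det\{\chi_{u_i}(y_i)\phi_j\}$. Let $d=d(y)$ be
the least length of a tree containing $0,y_1,\dots,y_m$. The tree lies in the plane, not the torus,
and may have extra vertices.

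We consider sequences $F=(F_m)$ of alternating forms which can be written $F=\int\fm\,d\nu$, with
$\nu$ a complex measure on the labels $(m,u_i,y_i)$. For $h>0$ set
\be
|F|_h=\inf_\nu\int h^me^{d}\,d|\nu| .
\ee
The measures representing zero form a closed ideal under the product of monomials. So the $F$ with
$|F|_h<\infty$ form a Banach algebra $\cG_h$. If $\tau_y$ denotes translation, joining trees gives
\be\label{glue}
|\tau_{y_1}F_1\cdots\tau_{y_m}F_m|_h\le e^{d(y)}\prod_i|F_i|_h .
\ee
When several fields are present, each has its own weight $h$.

Suppose that $\Psi_u$ are odd elements of norm at most $s$, and that
$\tau_x\Psi_{(a,\alpha)}=\pa_x^\alpha\tau_x\Psi_{(a,0)}$. Let $F(\Psi)$ be the result of substituting
$\tau_y\Psi_u$ for $\chi_u(y)$. Each value of $F(\Psi)$ on test functions is a finite combination of
values of $F$, so it does not depend on $\nu$. By (\ref{glue}),
\be\label{subst}
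|F(\Psi)|\le|F|_s .
\ee
The same holds if we substitute for just one of several fields. In particular
$|F(\chi+\eta)|_{h,h'}\le|F|_{h+h'}$.

An \emph{action} is an element $S=\int_\bbT\tau_xF\,dx$ with an even \emph{density} $F$. Actions form
a Banach space with the norm per unit volume
\be
\|S\|_h=\inf\{|F|_h: F\text{ is a density of }S\}.
\ee
By (\ref{glue}) we have $|S|_h\le\ell^2e^\ell\|S\|_h$, so $e^S\in\cG_h$. We write $[S]$ for $S$ with
its constant term removed.

\subsection{Gaussian integrals}

The Gaussian integral of a monomial is the Pfaffian of the covariances of its factors.

\begin{lem}\label{gram}
There is $\gamma=\one$ such that $|\int\fm\,d\mu_C|\le\gamma^m$ whenever the profile of $C$ satisfies
$|f(p)|\le e^{-p^2}$. The same bound holds for monomials in two fields $(\eta',\zeta)$ with joint
covariance
\be\label{joint}
\begin{pmatrix}C&C\\C&0\end{pmatrix}.
\ee
\end{lem}

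\pr There are $8r$ momenta with $\max_\mu|p_\mu|=2\pi r/\ell$. Hence
\be
s\equiv{\sum_p}'(1+p^2)^2\frac{e^{-p^2}}{|p|}\le\one\,\ell^{-1}\sum_{r\ge1}e^{-2\pi r/\ell}\le\one .
\ee
Split each Fourier coefficient of $C$ into two factors of equal modulus. This writes the covariance
of $\chi_u(x)$ and $\chi_v(y)$ as an inner product $(\xi_{u,x},\xi'_{v,y})$ of vectors of length at
most $\sqrt s$. For (\ref{joint}), tensor $\xi$ with a basis vector of $\bbC^2$ and $\xi'$ with a
column of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Now use
$\mathrm{Pf}^2=\det$ and Gram's inequality
$|\det\{(\xi_i,\xi'_j)\}|\le\prod_i\|\xi_i\|\|\xi'_i\|$. \done

Deleting points does not increase $d$. Therefore \emph{integrating out fields of weight at least
$\gamma$ does not increase the norm}. If $C$ is cut down to finitely many momenta, the integral is an
ordinary Grassmann integral and depends only on $F$, not on $\nu$. By Lemma \ref{gram} and dominated
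convergence this remains true for $C$ itself. So do Wick's rule and the addition of covariances for
sums of independent fields. We write
\be
\la F\ra_C(\chi)=\int F(\chi+\eta)\,d\mu_C(\eta)\qquad\quad
\la F;F'\ra_C=\la FF'\ra_C-\la F\ra_C\la F'\ra_C .
\ee
The covariance $w_k$ is smooth and will only be applied to polynomials.

\subsection{Symmetries}

Identify $\bbR^2$ with $\bbC$. Consider the finite group generated by
\begin{enumerate}
\item permutations of $j$, and the sign change $\chi^j_\pm\to-\chi^j_\pm$ for a single $j$;
\item the chiral transformation $\chi_\pm\to\mp\chi_\pm$;
\item the rotation $\chi_\pm(x)\to e^{\pm i\pi/4}\chi_\pm(ix)$;
\item the reflection $\chi_\pm(x)\to\chi_\mp(\bar x)$;
\item the exchange $\chi_\pm\to\chi_\mp$ combined with complex conjugation of coefficients.
\end{enumerate}
An invariant element is called \emph{symmetric}. Both $V$ and $K$ are symmetric. Since
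$C^\pm(ix)=\mp iC^\pm(x)$ and $C^\pm(\bar x)=C^\mp(x)=\overline{C^\pm(x)}$, the group commutes with our
Gaussian integrals. It also commutes with $\cL$. It maps each monomial to a phase times a monomial
with the same $m$, the same $d$ and the same number of derivatives.

\begin{lem}\label{local}
The group average of any linear combination of the actions $\int\chi_a\chi_b$,
$\int\chi_a\pa_\mu\chi_b$, $\int\chi_a\chi_b\chi_{a'}\chi_{b'}$ is $gV-zK$ with $g,z$ real.
\end{lem}

\pr The sign changes remove every term in which some $j$ occurs an odd number of times. The
remaining quartic terms are $\chi_+^j\chi_+^l\chi_-^j\chi_-^l$, and permutations average these to a
multiple of $V$. The chiral transformation then leaves only quadratic terms with $a=b$. There is no
mass term because $\chi_a^2=0$. The rotation fixes $\int\chi_\pm D_\pm\chi_\pm$ and changes the sign
of $\int\chi_\pm D_\mp\chi_\pm$. Permutations and the reflection average the former to a multiple of
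$K$. The last generator makes the coefficients real. \done

Next we define the local part of an action $S$. Let $e_1,\dots,e_4$ be the constant unit test
functions in the components $\chi_+^1,\chi_+^2,\chi_-^1,\chi_-^2$. Let $\phi_\pm=e^{\pm ipx_0}$ in the
component $\chi_+^1$, with $p=2\pi/\ell$. Set
\be
\lambda_4(S)=\mathrm{Re}\,\frac{S_4(e_1,\dots,e_4)}{2|\bbT|}\qquad\qquad
\lambda_2(S)=\mathrm{Re}\,\frac{S_2(\phi_-,\phi_+)}{ip|\bbT|}
\ee
and
\be
\Lambda S=\lambda_4(S)V+\lambda_2(S)K\qquad\qquad\cR=1-\Lambda .
\ee
Then $\Lambda V=V$ and $\Lambda K=K$. A quartic monomial has value $0$ or $\pm1$ on the $e_i$. A
quadratic monomial has value at most $\one pe^d$ on $(\phi_-,\phi_+)$. Indeed either a derivative
supplies a factor $p\le2\pi$, or the value is $0$ or $2i\sin p(y_2-y_1)_0$. Thus
$|\lambda_m(S)|\le\one h^{-m}\|S\|_h$. Since $\|V\|_h\le\one h^4$ and $\|K\|_h\le\one h^2$,
\be\label{proj}
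\|\Lambda S\|_h+\|\cR S\|_h\le\one\|S\|_h .
\ee

\subsection{Scaling}

\begin{lem}\label{scale}
Every action satisfies $\|\cL S\|_h\le L^2\|S\|_{h/4}$. If $S$ is symmetric and has no constant
term, then
\be
\|\cR\cL S\|_h\le\one L^{-1}\|S\|_{h/4}.
\ee
\end{lem}

\pr The dimension of an even monomial is the integer $\omega=m/2+\sum_i|\alpha_i|$. Scaling replaces
the density $\fm(y)$ by $L^{2-\omega}\fm(y/L)$. As $4^m\le16^\omega$, the new weight is
\be\label{weight}
L^{2-\omega}h^me^{d/L}\le L^2(16/L)^\omega\,(h/4)^me^{d/2}.
\ee
This proves the first bound. For $\omega\ge3$ the prefactor is at most $16^3L^{-1}$.

Now let $\int\fm\,d\nu$ be a density of $S$ with no constant term. For $\omega=1,2$ apply Taylor's
formula to $t\mapsto\fm(ty)$:
\be
\fm(y)=\sum_{r\le2-\omega}\pa_t^r\fm(ty)\Big|_{t=0}+\int_0^1(1-t)^{2-\omega}\,\pa_t^{3-\omega}\fm(ty)\,dt .
\ee
The sum gives terms of the kind in Lemma \ref{local}. The remainder consists of monomials of
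dimension three and the same degree $m\le4$. They have at most two derivatives and tree length at
most $d$, and their coefficients total at most $\one(1+d)^2\le\one e^{d/2}$. Hence $S=P+I$, where $P$
is as in Lemma \ref{local}, and $I$ has a density $\int\fm\,d\nu'$ supported on $\omega\ge3$ with
\be
\int(h/4)^me^{d/2}d|\nu'|\le\one\int(h/4)^me^{d}d|\nu| .
\ee
Average this decomposition over the group. This fixes $S$, preserves the stated properties of $I$,
and makes $P=gV-zK$. Then $\cR\cL S=\cR\cL I$, and the result follows from (\ref{proj}) and
(\ref{weight}). \done

\section{A single RG transformation}

\subsection{Some definitions}

From now on $h$ is any number with $h\ge16\gamma$, and $L$ is so large that the factor
$\one L^{-1}$ in Lemma \ref{scale} is at most $\frac14$. Let $\cB_k$ be the real Banach space of
symmetric actions on $\bbT_{N+M-k}$ with no constant term and with norm $\|\cdot\|=\|\cdot\|_h$. The
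first two orders of the RG step from $\cB_k$ to $\cB_{k+1}$ are
\be
T_1S=[\cL\la S\ra_{C_k}]\qquad\qquad T_2(S)=\tfrac12[\cL\la S;S\ra_{C_k}].
\ee
Since $\|\la S\ra_{C_k}\|_{h/4}\le\|S\|_{h/4+\gamma}\le\|S\|$, Lemma \ref{scale} gives
\be\label{contract}
\|T_1\|\le L^2\qquad\qquad\|\cR T_1\|\le\tfrac14 .
\ee

We write $X=gV-zK$ for a local action. Our covariances vanish at the origin, so $\la X\ra$ is $X$
plus a constant. In particular $T_1X=X$. The second order term accumulated in $k$ steps, and its
renormalized version, are
\be
B_k(X)=\tfrac12[\la X;X\ra_{w_k}]\qquad\qquad Q_k(X)=B_k(X)-g^2\Lambda B_k(V).
\ee
Both are quadratic forms in $(g,z)$, and both vanish for $k=0$. Define $\beta_k,\theta_k$ by
\be\label{beta}
\beta_kV-\theta_kK=\Lambda B_{k+1}(V)-\Lambda B_k(V),
\ee
where we identify local actions on different tori.

\subsection{Statement of the theorem}

We represent the effective action after $k$ steps as
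\be\label{form}
S_k=\vep_k|\bbT_{N+M-k}|+X_k+Q_k(X_k)+E_k\qquad X_k=g_kV-z_kK,\quad E_k\in\cB_k .
\ee

\begin{thm}\label{step}
There are positive constants $\delta_1,\beta_-,c_1$, depending only on $n,L,h$, with the following
property. Let $k<N$, and suppose $\sZ=\int e^{S_k}d\mu_{G_k}$ with $S_k$ of the form (\ref{form}) and
$|g_k|+|z_k|+\|E_k\|\le\delta_1$. Then $\sZ=\int e^{S_{k+1}}d\mu_{G_{k+1}}$, where $S_{k+1}$ has the
form (\ref{form}) and
\be\label{rg}
\begin{split}
E_{k+1}&=\cR T_1E_k+E_k^*\\
g_{k+1}&=g_k+\beta_kg_k^2+g_k^*\\
z_{k+1}&=z_k+\theta_kg_k^2+z_k^*\\
\vep_{k+1}&=L^2(\vep_k+\vep_k^*).
\end{split}
\ee
Here $\beta_-\le\beta_k\le c_1$ and $|\theta_k|\le c_1$. The terms $g_k^*,z_k^*$ are linear functionals
of $E_k$ of norm at most $c_1$. The terms $\vep^*_k,E_k^*$ are smooth functions of
$(g,z,E)=(g_k,z_k,E_k)$. The function $E_k^*$ vanishes at the origin, and with $s=|g|+|z|$
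\be\label{deriv}
\|\pa_gE_k^*\|,\ \|\pa_zE_k^*\|\le c_1(s^2+\|E\|)\qquad\quad\|D_EE_k^*\|\le c_1(s+\|E\|).
\ee
\end{thm}

\rems
\begin{enumerate}
\item These equations have the form of those in \cite{DY}, with the pseudoscalar and vector couplings
$p_k,v_k$ equal to zero. We leave the field strength in the action rather than moving it into the
measure. For this reason $Q_k$ has explicit $gz$ and $z^2$ terms besides the $g^2$ term.
\item Our norm controls the polymer norm $\|\cdot\|_{h,\Gamma_4}$ of \cite{DY}. Assign $\tau_x\fm$ to
the union $Y$ of the unit blocks containing its $m$ points. Then $|Y|\le m$, and a given block occurs
for a set of $x$ of area at most $m$. The blocks have a spanning tree of length at most $2d+m$. The
line weights in $\Gamma_4$ grow polynomially, so $\Gamma_4(Y)\le b^me^d$ with $b$ depending only on
$L$. After enlarging $b$ we get $\|E\|_{h,\Gamma_4}\le\|E\|_{bh}$, and the parameter $h$ is at our
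disposal.
\end{enumerate}

\subsection{Fluctuation integral}

\begin{lem}\label{fluct}
There is $\delta>0$, depending only on $n,L,h$, such that every action $W$ with $\|W\|_h<\delta$
satisfies
\be
\la e^W\ra_{C_k}=\exp\Big(\sum_{r\ge1}W_r\Big)\qquad\qquad
\|W_r\|_{h/4}\le2\delta\big(\|W\|_h/\delta\big)^r .
\ee
Here the action $W_r$ is $1/r!$ times the $r$-th cumulant of $W$, a homogeneous polynomial of degree
$r$ in $W$.
\end{lem}

\pr Let $C=C_k$ and $\rho=h/4$, so that $\gamma\le\rho/4$. By Poisson summation, $C^\pm$ is the
periodization of
\be
-D_\mp\int_1^{L^2}\frac{1}{4\pi\lambda}\,e^{-|x|^2/4\lambda}\,d\lambda .
\ee
So the covariance of $\eta_u(x)$ and $\eta_v(y)$ is the periodization of a kernel $H_{uv}(x-y)$ which
does not depend on the torus, and
\be
\kappa=\max_{u,v}\int_{\bbR^2}|H_{uv}(x)|e^{|x|}dx<\infty .
\ee
Take $\delta=\rho^2/4\kappa$. Choose a density $F=\int\fm\,d\nu$ of $W$ with
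$\int h^me^dd|\nu|<\delta$. We use four fields $\chi,\eta,\eta',\zeta$ with weights
$\rho,\rho,\gamma,\gamma$. The pair $(\eta',\zeta)$ has the covariance (\ref{joint}), with integral
$d\tilde\mu$, and is independent of $\eta$.

\medskip\noindent{\bf Part I: the shift.}
In each monomial of $W$, change $\chi+\eta$ to $\chi+\eta+\zeta$ one factor at a time. In each of the
$m$ resulting differences, move the explicit $\zeta$ to the left and translate its point to the
origin. This does not increase $d$, and gives
\be
W(\chi+\eta+\zeta)-W(\chi+\eta)=(\zeta,J)\equiv\sum_v\int_\bbT\zeta_v(x)\,\tau_xJ_v\,dx
\ee
with odd elements $J_v=J_v(\chi,\eta,\zeta)$. Since $m\rho(3\rho)^{m-1}\le(4\rho)^m$, we have
$\sum_v|J_v|\le\delta/\rho$. Define
\be
\Psi_u=\sum_v\int_{\bbR^2}H_{uv}(-y)\,\tau_yJ_v\,dy .
\ee
By (\ref{glue}), $|\Psi_u|\le\kappa\delta/\rho=\rho/4$. For $f=f(\chi,\eta)$ of finite norm and complex
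$|t|<1$, let
\be
(A_tf)(\chi,\eta)=\int f(\chi,\eta'+t\Psi)\,d\tilde\mu(\eta',\zeta).
\ee
We claim that
\be\label{shift}
\int f\,e^{tW(\chi+\eta)}d\mu_C(\eta)=\int(A_tf)\,e^{tW(\chi+\eta)}d\mu_C(\eta).
\ee
The pair $(\eta',\eta+\zeta)$ has the same covariance as the pair $(\eta,\eta)$. So the left side is
\be\label{left}
\int\Big(\int f(\chi,\eta')\,e^{t(\zeta,J)}d\tilde\mu\Big)e^{tW(\chi+\eta)}d\mu_C(\eta).
\ee
Let $\pa$ be the even derivation which sends $\eta'_u(x)$ to $\tau_x\Psi_u$ and annihilates
$\chi,\eta,\zeta$. In Wick's rule the explicit $\zeta$ in $(\zeta,J)$ can only pair with an $\eta'$.
Since $(\zeta,J)$ is even, it may be placed just to the right of that $\eta'$, and the pairing then
produces $\tau_x\Psi_u$. Thus $\int(\zeta,J)P\,d\tilde\mu=\int\pa P\,d\tilde\mu$ for every $P$ that is
polynomial in $\eta'$. Now $\pa(\zeta,J)=0$, so for a monomial $f$
\be
\int f\,e^{t(\zeta,J)}d\tilde\mu=\sum_r\frac{t^r}{r!}\int\pa^rf\,d\tilde\mu=A_tf .
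\ee
Integrating over monomials gives this for all $f$. With (\ref{left}) this proves (\ref{shift}).

\medskip\noindent{\bf Part II: iteration.}
Split $f=f^0+f^1$ with $f^0=f(\chi,0)$. Both parts have norm at most $|f|$. Every monomial in $f^1$
contains an $\eta$, of weight $\rho$. The operator $A_t$ replaces each $\eta$ by an element of norm at
most $\gamma+\rho/4\le\rho/2$, and then integrates. By (\ref{subst}) and Lemma \ref{gram},
\be
|A_tf^1|\le\tfrac12|f| .
\ee
Set $f_0=F(\chi+\eta)$ and $f_{j+1}=A_tf_j^1$. Then $|f_j|\le2^{-j}\delta$. By (\ref{shift}),
\be
\int f_j\,e^{tW(\chi+\eta)}d\mu_C=f_j^0\,\la e^{tW}\ra_C+\int f_{j+1}\,e^{tW(\chi+\eta)}d\mu_C .
\ee
The last term tends to zero as $j\to\infty$, because $e^{tW}$ has finite norm. Summing over $j$,
\be\label{U}
\la Fe^{tW}\ra_C=U(t)\,\la e^{tW}\ra_C\qquad\quad U(t)=\sum_jf_j^0,\qquad|U(t)|_\rho\le2\delta .
\ee
All the series converge uniformly, so the even element $U(t)$ is analytic for $|t|<1$.

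\medskip\noindent{\bf Part III: the logarithm.}
Translate (\ref{U}) by $x$ and integrate over $\bbT$. This gives
\be
\frac{d}{dt}\la e^{tW}\ra_C=\Big(\int_\bbT\tau_xU(t)\,dx\Big)\la e^{tW}\ra_C .
\ee
Even elements commute. Hence $\la e^{tW}\ra_C=\exp(\sum_rt^rW_r)$, where $\sum_rt^rW_r$ is the action
with density $\int_0^tU(t')dt'$. Comparing powers of $t$ identifies the $W_r$ with the cumulants, and
Cauchy's estimate gives $\|W_r\|_\rho\le2\delta$. The lemma follows by applying this to multiples of
$W$ with norm close to $\delta$. \done

In particular $T_r(W)=[\cL W_r]$ agrees with the earlier definition for $r=1,2$. It maps $\cB_k$ to
$\cB_{k+1}$, and by Lemma \ref{scale} and homogeneity
\be\label{Tr}
\|T_r(W)\|\le2L^2\delta\,(\|W\|/\delta)^r
\ee
for all actions $W$.

\subsection{The quadratic terms}

\begin{lem}\label{quad}
We have
\be\label{Qrec}
T_1Q_k(X)+T_2(X)=Q_{k+1}(X)+g^2(\beta_kV-\theta_kK).
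\ee
Furthermore $\|Q_k(X)\|\le c(|g|+|z|)^2$, $|\theta_k|\le c$, and $0<\beta_-\le\beta_k\le c$.
\end{lem}

\pr Since $\la X\ra_{w_k}-X$ is constant,
\[
\la X;X\ra_{w_k+C_k}=\big\la\la X;X\ra_{w_k}\big\ra_{C_k}+\la X;X\ra_{C_k}.
\]
After scaling this reads $B_{k+1}(X)=T_1B_k(X)+T_2(X)$. As $T_1$ fixes local actions, (\ref{Qrec})
follows, and so do
\be
\begin{split}
\cR B_{k+1}(X)&=\cR T_1\,\cR B_k(X)+\cR T_2(X)\\
\beta_kV-\theta_kK&=\Lambda T_1\,\cR B_k(V)+\Lambda T_2(V).
\end{split}
\ee
The first line, with (\ref{contract}), (\ref{Tr}) and $B_0=0$, gives
$\|\cR B_k(X)\|\le c(|g|+|z|)^2$ for all $k$. The second then gives $|\beta_k|,|\theta_k|\le c$.

To bound $Q_k$ we still need the local parts of its $gz$ and $z^2$ terms. Use
$K(\chi+\eta)=K(\chi)+\sum\int\eta D\chi+K(\eta)$, and recall that self-contractions of $V$ vanish. In
$\la V;K\ra_{w_k}$, a term with one line is quartic and has a differentiated field, so it vanishes on
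constant test functions. A term with two lines contains $(w_k^\pm*D_\pm w_k^\pm)(0)$, which is zero
because the function is odd. Thus $\Lambda\la V;K\ra_{w_k}=0$. Next, $D_\pm w_k^\pm$ has Fourier
coefficients $f_k$, so
\[
B_k(K)=\frac12\sum_{j,\pm}\int\chi^j_\pm D_\pm f_k(-i\pa)\chi^j_\pm .
\]
Altogether $Q_k(X)=\cR B_k(X)+z^2f_k(2\pi/\ell)K$. Since $0\le f_k\le1$, this has the stated bound.

It remains to bound $\beta_k$ from below. A contribution to $\lambda_4(B_k(V))$ has the external
fields $\chi_+^1,\chi_+^2,\chi_-^1,\chi_-^2$ and one line of each chirality. The two vertices must
therefore carry the index pairs $\{1,j\}$ and $\{j,2\}$ with $j\ne1,2$. Counting both orders, there
are $2(2n-2)$ choices. Each gives
\[
4\,w_k^+(x-y)\,w_k^-(x-y)\ \chi_+^1(x)\chi_+^2(y)\chi_-^1(x)\chi_-^2(y).
\]
There is a factor $\frac12$ in $B_k$ and another in $\lambda_4$. Hence
\be
\lambda_4(B_k(V))=4(n-1)\int_\bbT|w_k^+|^2=4(n-1){\sum_p}'\frac{f_k(p)^2}{p^2}.
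\ee
Let $f=e^{-p^2}-e^{-L^2p^2}$. The last expression is scale invariant, so (\ref{beta}) gives
\be
\beta_k=4(n-1){\sum_p}'\frac{(f_k+f)^2-f_k^2}{p^2}\ge4(n-1){\sum_p}'\frac{f^2}{p^2}.
\ee
At least $\ell^2$ momenta lie in the square $[2\pi,4\pi]^2$. So we can take $\beta_-$ to be
$4(n-1)$ times the minimum of $f^2/p^2$ on this square. \done

\subsection{Completion of the proof}

Drop the index $k$ from $X,E$, and put $S=X+Q_k(X)+E$. For $\delta_1$ small we have $\|S\|<\delta/2$.
Splitting $G_k=(G_k-C_k)+C_k$ and scaling gives
\be
\sZ=\int\cL\la e^{S_k}\ra_{C_k}\,d\mu_{G_{k+1}} .
\ee
By Lemma \ref{fluct} the integrand is $e^{S_{k+1}}$, where
\be
S_{k+1}=L^2(\vep_k+\vep_k^*)|\bbT_{N+M-k-1}|+\sum_{r\ge1}T_r(S).
\ee
Here $\vep_k^*$ is the constant term per unit volume produced by the lemma. It is real by symmetry.
Define the new coordinates by
\be
\begin{split}
X_{k+1}&=X+g^2(\beta_kV-\theta_kK)+\Lambda T_1E\\
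E_{k+1}&=\sum_{r\ge1}T_r(S)-X_{k+1}-Q_{k+1}(X_{k+1}).
\end{split}
\ee
Then $S_{k+1}$ has the form (\ref{form}), with $g_k^*=\lambda_4(T_1E)$ and $z_k^*=-\lambda_2(T_1E)$.
By (\ref{Qrec}),
\[
T_1S+T_2(X)=X_{k+1}+Q_{k+1}(X)+\cR T_1E .
\]
Therefore $E_{k+1}=\cR T_1E+E_k^*$ with
\be
E_k^*=\sum_{r\ge3}T_r(S)+\big(T_2(S)-T_2(X)\big)+\big(Q_{k+1}(X)-Q_{k+1}(X_{k+1})\big).
\ee
By (\ref{Tr}), Cauchy's estimates and Lemma \ref{quad}, the derivatives of $E^*_k$ in $(g,z,E)$ up to
order three are bounded by $c$. Its Taylor series at the origin starts at order two. It starts at
order three when $E=0$, because then $S-X$ and $X_{k+1}-X$ are quadratic in $X$. So every second
order term contains $E$. Taylor's formula for the first derivatives now gives (\ref{deriv}). This
proves Theorem \ref{step}. \done

\section{The flow}

The quadratic flow is defined by
\be
\bg_{k+1}=\bg_k+\beta_k\bg_k^2,\quad\bg_N=g_f\qquad\qquad
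\bar z_{k+1}=\bar z_k+\theta_k\bg_k^2,\quad\bar z_0=0 ,
\ee
where the first equation is solved backwards by taking the positive root. The main result is the
following.

\begin{thm}\label{flow}
There are positive constants $C_Z,C_E,g_{\max}$, depending only on $n,L,h$, such that the following
holds for all $N$, $M$ and $0<g_f\le g_{\max}$. The equations (\ref{rg}) have exactly one solution
with $0\le g_k\le g_{\max}$ for $0\le k\le N$ and with
\be\label{bc}
g_N=g_f,\quad\vep_N=0,\qquad\qquad z_0=0,\quad E_0=0 .
\ee
For this solution $g_k$ is positive and increasing, and
\be\label{bounds}
|z_k|\le C_Zg_k\qquad\qquad\|E_k\|\le C_Eg_k^3 .
\ee
The ratios of $g_k$ and $\bg_k$ to $(g_f^{-1}+N-k)^{-1}$ lie between $c^{-1}$ and $c$, and
\be\label{close}
|g_k-\bg_k|+|z_k-\bar z_k|\le c\,\bg_k^2|\log\bg_k| .
\ee
\end{thm}

\subsection{An invariant cone}

The energy density does not enter the other equations. So consider the map from $x=(g,z,E)$ to
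$x'=(g',z',E')$ given by one step of (\ref{rg}). It fixes $0$. Put
\be
C_Z=6c_1/\beta_-\qquad\qquad C_E=4c_1(1+C_Z)^3 .
\ee
Say that $x$ \emph{dominates} $\tilde x$ if $g\ge\tilde g\ge0$ and, with $\Delta=g-\tilde g$,
\be\label{dom}
|z-\tilde z|\le C_Z\Delta\qquad\qquad\|E-\tilde E\|\le C_Eg^2\Delta .
\ee
Note that $x$ dominates $0$ exactly when $g\ge0$ and (\ref{bounds}) holds. Let $\cD$ be the set of
such $x$ with $g\le g_{\max}$. We take $g_{\max}\le1$ so small that Theorem \ref{step} applies on
$\cD$ and
\be
C_Eg_{\max}\le1,\qquad c_1C_Eg_{\max}\le\tfrac12\beta_-,\qquad c_1(2+C_Z)g_{\max}\le\tfrac14 .
\ee

\begin{lem}\label{cone}
If $x,\tilde x\in\cD$ and $x$ dominates $\tilde x$, then $x'$ dominates $\tilde x'$, and
\be\label{grow}
\Delta'\equiv g'-\tilde g'\ge(1+\tfrac12\beta_-g)\Delta .
\ee
\end{lem}

\pr Since $g_k^*$ is linear,
\[
\Delta'\ge\Delta+\beta_-g\Delta-c_1C_Eg^2\Delta ,
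\]
which gives (\ref{grow}). Comparing each point with $0$ shows that $g'\ge g$ and $\tilde g'\ge0$. In
the same way
\[
|z'-\tilde z'|\le(C_Z+2c_1g+c_1C_Eg^2)\Delta\le C_Z(1+\tfrac12\beta_-g)\Delta\le C_Z\Delta' .
\]
On the segment from $\tilde x$ to $x$, the quantity $s$ in (\ref{deriv}) is at most $(1+C_Z)g$ and the
third component has norm at most $g^2$. There $\|D_EE_k^*\|\le\frac14$, and the other two derivatives
are at most $2c_1(1+C_Z)^2g^2$. With (\ref{contract}) this gives
\[
\|E'-\tilde E'\|\le\tfrac12\|E-\tilde E\|+2c_1(1+C_Z)^3g^2\Delta\le C_Eg^2\Delta\le C_E(g')^2\Delta' .
\]
This completes the proof. \done

\subsection{Proof of theorem \ref{flow}}\label{proof}

Consider the orbits starting at the points $(g_0,0,0)$. Of two such points, the one with the larger
$g_0$ dominates the other. By Lemma \ref{cone} with $\tilde x=0$, an orbit stays in $\cD$ as long as
$g_k\le g_{\max}$, and $g_k$ increases along it. By the lemma for two orbits, $g_k$ is a strictly
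increasing function of $g_0$.

We claim that the $g_0$ for which $g_0,\dots,g_k\in[0,g_{\max}]$ form an interval $[0,b_k]$, and that
$g_0\mapsto g_k$ is a continuous bijection of this interval onto $[0,g_{\max}]$. This is clear for
$k=0$. If it holds for $k$, then $g_{k+1}$ is continuous and strictly increasing on $[0,b_k]$. It is
zero at $0$ and at least $g_{\max}$ at $b_k$. So the claim holds for $k+1$.

Taking $k=N$, exactly one $g_0$ gives $g_N=g_f$, and its orbit satisfies (\ref{bounds}). The $\vep_k$
are then determined backwards from $\vep_N=0$. This proves existence and uniqueness.

For the comparison with the quadratic flow, let $a_k$ stand for either $g_k$ or $\bg_k$. In both cases
$a_{k+1}=a_k+\beta_ka_k^2+\cO(a_k^3)$ and $a_{k+1}\ge(1+\frac12\beta_-a_k)a_k$. Hence
\be
|a_k^{-1}-a_{k+1}^{-1}-\beta_k|\le c\,a_k\le c\log(a_{k+1}/a_k).
\ee
The right side telescopes, so
\be
|a_k^{-1}-u_k|\le c|\log a_k|\qquad\qquad u_k=g_f^{-1}+\sum_{j=k}^{N-1}\beta_j .
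\ee
After decreasing $g_{\max}$ the error is at most $\frac12a_k^{-1}$. Thus $g_k$ and $\bg_k$ are both
comparable to $u_k^{-1}$, and therefore to $(g_f^{-1}+N-k)^{-1}$. Also
\[
|g_k-\bg_k|=g_k\bg_k|g_k^{-1}-\bg_k^{-1}|\le c\,\bg_k^2|\log\bg_k| .
\]
Finally $\bg_j^2\le c(\bg_{j+1}-\bg_j)$, and $t|\log t|$ is increasing for small $t$. So
\[
|z_k-\bar z_k|\le c\sum_{j<k}\bg_j^3|\log\bg_j|
\le c\,\bg_k|\log\bg_k|\sum_{j<k}(\bg_{j+1}-\bg_j)\le c\,\bg_k^2|\log\bg_k| .
\]
This proves (\ref{close}) and the theorem. \done

\subsection{The original coordinates}\label{original}

This section is not needed for Theorems \ref{step}--\ref{stability}. It shows that the same argument
applies to the maps of \cite{DY}. These have two more coordinates $r=(p,v)$, for which we use the norm
$|r|=|p|+\sqrt2|v|$. Apart from the equation for $\vep_k$, which is as in (\ref{rg}), they have the
form
\be\label{dy}
\begin{aligned}
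g'&=g+\beta_kg^2+g\,l_k(r)+g_k^*(E)&\qquad r'&=r+gN_kr+r_k^*(E)\\
z'&=z+\theta_kg^2+g\,l'_k(r)+z_k^*(E)&E'&=\cE_k(g,z,r,E).
\end{aligned}
\ee
Here $l_k,l'_k,g_k^*,z_k^*,r_k^*$ are linear and uniformly bounded, and
$N_k(p,v)=-\beta_k'(2v,p)$ with $0\le\beta'_k\le\beta_k$. Thus $\|N_k\|\le\sqrt2\beta_k$. The domain is
\be
0\le g\le g_{\max},\qquad|z|\le C_Zg,\qquad|r|\le C_Eg^2,\qquad\|E\|\le C_Eg^3 .
\ee

\begin{prop}\label{dyprop}
Suppose that $0<\beta_-\le\beta_k\le c_1$, $|\theta_k|\le c_1$, $C_Z\ge2c_1/\beta_-$ and
$\|r_k^*\|\le\frac12\beta_-$. Suppose that on the domain $\|\cE_k\|\le C_Eg^3$,
$\|D_E\cE_k\|\le\frac12$, and the derivatives of $\cE_k$ in $g,z,r$ have norm at most $c_2g^2$. Then for
$g_{\max}$ small, Theorem \ref{flow} holds for (\ref{dy}) with the further boundary condition $r_0=0$
and the further bound $|r_k|\le C_Eg_k^2$.
\end{prop}

\pr On the domain $g'=g(1+\beta_kg+\cO(g^2))$. Since $\sqrt2+\frac12<2$,
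\[
|z'|\le C_Zg+c_1g^2+\cO(g^3)\le C_Zg',\qquad
|r'|\le C_Eg^2\big(1+(\sqrt2+\tfrac12)\beta_kg\big)\le C_E(g')^2 .
\]
Also $\|E'\|\le C_E(g')^3$. So orbits stay in the domain while $g_k\le g_{\max}$. For two points of the
domain, replace (\ref{dom}) by
\[
|z-\tilde z|\le A\Delta,\qquad\|E-\tilde E\|\le Bg^2\Delta,\qquad|r-\tilde r|\le Dg\Delta ,
\]
with $A=4c_1/\beta_-$, $B=4c_2(1+A)$ and $D=4C_E+B$. Join $\tilde x$ to $x$ inside the domain by first
raising $\tilde g$ to $g$ and then moving in a straight line. We find
\[
\begin{split}
\Delta'&\ge\Delta\big(1+\beta_kg-\cO(g^2)\big)\\
|z'-\tilde z'|&\le\Delta\big(A+2c_1g+\cO(g^2)\big)\\
\|E'-\tilde E'\|&\le g^2\Delta\big(\tfrac12B+c_2(1+A)+\cO(g)\big)\\
|r'-\tilde r'|&\le g\Delta\big(D+(\sqrt2D+\sqrt2C_E+\tfrac12B)\beta_kg\big)
\le Dg\Delta\big(1+(\sqrt2+\tfrac12)\beta_kg\big).
\end{split}
\]
Since $g'\Delta'\ge g\Delta(1+2\beta_kg-\cO(g^2))$, the cone is preserved and (\ref{grow}) holds for
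$g_{\max}$ small. Section \ref{proof} now applies without change. \done

The hypotheses of the proposition are the single step estimates of \cite{DY}, namely their Theorem 1
with its remarks, Lemmas 10 and 11, and Corollary 1, with $C_Z$ and $C_E$ halved. So for their maps the
proposition gives their Theorem 4 in its original form.

\section{Ultraviolet stability bound}

\begin{thm}\label{stability}
Let $M=0$ and let $g_f$ be sufficiently small. Choose $g_0,\vep_0$ as in Theorem \ref{flow}, with
$z_0=0$. Then for all $N$
\be
\|S_N\|_h\le c\,g_f\qquad\qquad\frac12\le\sZ\le\frac32 .
\ee
\end{thm}

\pr Since $Q_0=0$ and $E_0=0$, the bare action has the form (\ref{form}). Applying Theorem \ref{step}
$N$ times gives $\sZ=\int e^{S_N}d\mu_{G_N}$ on the unit torus. The bound on $S_N$ follows from
$\vep_N=0$, (\ref{bounds}) and Lemma \ref{quad}. The number $\sZ$ is real by symmetry. On the unit torus
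$|S_N|_h\le e\|S_N\|_h$, so by Lemma \ref{gram}
\be
|\sZ-1|\le|e^{S_N}-1|_h\le e^{cg_f}-1\le\frac12 .
\ee
This completes the proof. \done

\end{document}
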